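# One extra path: a short proof of the Misra–Nakashima theorem

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Misra and Nakashima [MN, Theorems 6.1 and 7.3] construct, for every node $k\ne0$ of $A_n^{(1)}$, a positive affine geometric crystal whose ultra-discretization is the limit crystal $B^{k,\infty}$ of [KKM, OSS]. The cases $k=1,2$ were known from [KNO, MN2]. Their proof glues two charts and checks the intertwining and Verma relations by long inductions in coordinates.

The simplest other approach I know is Frieden's [F]. He defines an affine geometric crystal on $\mathrm{Gr}\times\mathbb C^\times$, induced by a unipotent crystal for the loop group. To identify its tropical $0$-operator, he proves that a twisted cyclic shift tropicalizes to promotion of tableaux, and uses the description of $\tilde e_0$ by promotion. His result covers the finite-level Kirillov–Reshetikhin crystals, which I do not treat.

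This note proves both theorems of [MN], with their charts, their gluing map and their isomorphism. The new content is the proof, which has three steps.

1. **The axioms are checked directly on row operations.** Every Verma relation, including the $(0,n)$ relation that is hardest in [MN], reduces to the same one-line identity. Unipotent crystals and loop groups are not needed.
2. **One lemma computes both $e_0$ and the gluing map.** Each coordinate is a minor given by a single rigid family of paths. The minors needed for $e_0$ and for the gluing map come from adding one extra path.
3. **All $n+1$ operators have the same weighted-average form.** One short argument ultra-discretizes them all, without tableaux or promotion.

The proof also gives the identity conjectured in the introduction of [MN], although I claim no priority for that consequence.

**Credit.** The structure in §3 is, up to conventions, Frieden's with his extra parameter set to $1$, and the use of the Grassmannian and its cyclic symmetry is his. Defining $e_i^c$ by an elementary matrix goes back to Berenstein and Kazhdan [BK]. Grid parametrizations of the Grassmannian are standard; see Postnikov [P] and also [F]. My account of the literature other than [MN] is from memory.

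**Tools.** No lemma of [MN] or [F] is used. I use two textbook identities.

* *The three-term Plücker relation.* For maximal minors $P_J$, a set $K$ of size $k-2$, and $a<b<c<d$ outside $K$,
$$P_{Kac}P_{Kbd}=P_{Kab}P_{Kcd}+P_{Kad}P_{Kbc}.$$
* *Lindström's lemma* [L]. In a finite acyclic weighted digraph, a minor of the matrix of path sums is the total weight of the vertex-disjoint path families joining the chosen sources to the chosen sinks. Each family is counted with the sign of its permutation.

## 2. Definitions and statement

Fix $n\ge2$ and $1\le k\le n$, as in [MN]. Put $N=n+1$ and $r=N-k$. Dynkin indices are read modulo $N$, and $(a_{ij})$ is the Cartan matrix of $A_n^{(1)}$. Write $[a,b]$ for an integer interval and $\mathbf 1(\cdot)$ for an indicator.

A *geometric crystal* is a variety with rational $\mathbb C^\times$-actions $e_i^c$ and rational functions $\gamma_i,\varepsilon_i$ such that:

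* **(G1)** $\gamma_j\circ e_i^c=c^{a_{ij}}\gamma_j$ and $\varepsilon_i\circ e_i^c=c^{-1}\varepsilon_i$;
* **(G2)** if $a_{ij}=0$, then $\varepsilon_j\circ e_i^c=\varepsilon_j$ and $e_i^ae_j^b=e_j^be_i^a$;
* **(G3)** if $a_{ij}=-1$, then $e_i^ae_j^{ab}e_i^b=e_j^be_i^{ab}e_j^a$.

As usual, these identities and $e_i^1=\mathrm{id}$ are read on dense open sets. A birational torus chart is a *positive structure* if all these maps are subtraction-free in it. *Ultra-discretization* replaces $(\times,\div,+)$ by $(+,-,\max)$. The parameter $c$ becomes an integer, whose values $1$ and $-1$ give $\tilde e_i$ and $\tilde f_i$.

I now recall the objects of [MN], writing $x_{j,m}$ and $y_{j,m}$ for their $x_m^{(k+1-j)}$ and $y_m^{(k+1-j)}$.

### The two charts

Let $u_1,\dots,u_N$ be the standard basis of $\mathbb C^N$, extended by $u_{i+N}=(-1)^{k-1}u_i$. Let $E_i$ send $u_{i+1}$ to $u_i$ and kill the other basis vectors. Let $Y_i(a)$ send
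$$u_i\mapsto au_i+u_{i+1},\qquad u_{i+1}\mapsto a^{-1}u_{i+1},$$
and fix the others. With this sign convention, the induced actions on $\bigwedge^k\mathbb C^N$ are those on the module $W(\varpi_k)$ of [MN], including for $i=0$.

Let $L=\{(j,m):1\le j\le k,\ j\le m<j+r\}$. For $x\in(\mathbb C^\times)^L$, set $x_{j,m}=1$ outside $L$, and define
$$Z_j=Y_{j+r-1}(x_{j,j+r-1})\cdots Y_j(x_{j,j}),\qquad v_1(x)=Z_1\cdots Z_k\,(u_1\wedge\dots\wedge u_k).$$
The image of $v_1$ is $\mathcal V_1$. Put
$$Q_{j,m}=\prod_{s\le j}x_{s,m}.$$
Passing from $x$ to $(Q_{j,m})_{(j,m)\in L}$ is an invertible monomial change of coordinates.

For $1\le i\le n$, let $C_i=\{p:(p,i)\in L\}$, an interval of integers, and put
$$w_i(p)=\frac{Q_{p-1,i-1}Q_{p,i+1}}{Q_{p-1,i}Q_{p,i}},\qquad \delta_i^{j,m}(p)=\mathbf 1(m=i,\ p\le j),\qquad \gamma_i=\frac{Q_{k,i}^2}{Q_{k,i-1}Q_{k,i+1}}.$$
The Schubert-cell structure on $\mathcal V_1$ consists of these $\gamma_i$ together with
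$$\varepsilon_i=\sum_{p\in C_i}w_i(p),\qquad
Q_{j,m}\circ e_i^c=Q_{j,m}\,\frac{\sum_{p\in C_i}c^{\delta_i^{j,m}(p)}w_i(p)}{\sum_{p\in C_i}w_i(p)}\quad\text{for }(j,m)\in L.\tag{1}$$
These are the defining formulas of [MN, §§2.3, 3.3]. There $w_i(p)=1/D_i^{(k+1-p)}$, and the factors multiplying the $x_{s,i}$ with $s\le j$ telescope to the fraction in (1).

The second chart is the first with all indices lowered by one. Let $Su_i=u_{i-1}$. For variables $y_{j,m}$ with $(j,m+1)\in L$, put
$$y^+_{j,m}=y_{j,m-1},\qquad v_2(y)=S\,v_1(y^+).$$
For $0\le i<n$, the maps $\bar e_i,\bar\gamma_i,\bar\varepsilon_i$ in $y$ are the maps $e_{i+1},\gamma_{i+1},\varepsilon_{i+1}$ in $y^+$.

### The grid and the gluing map

Draw $(j,m)$ in row $j$ from the top and column $m-j+1$, so that $L$ is a $k\times r$ grid. Call $(1,a)$ *source* $a$, for $1\le a\le r$. Add a vertex $(j,j+r)$, called *exit* $j$, to the right of each row. Each $(j,m)\in L$ has

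* an east edge to $(j,m+1)$, of weight $x_{j,m}/x_{j,m+1}$;
* if $j<k$, a south edge to $(j+1,m+1)$, of weight $1$.

For $(j,m)\in L$, let $X_{j,m}$ be the total weight of the paths from $(j,m)$ to $(k,n)$. Set $X_{0,m}=1$ and $X_{j,j-1}=1/x_{k,n}$ for $j\ge1$. The gluing map $y=\Sigma(x)$ of [MN] is
$$y_{j,m}=x_{j-1,m}\,X_{j,m}/X_{j-1,m}.\tag{2}$$

Paths from source $1$ to exit $k$ are indexed by
$$C_0=\{p=(p_0,\dots,p_k):1=p_0<p_1<\dots<p_k=N\},$$
which we order componentwise. In row $j$ of $L$, the path $p$ runs from $(j,p_{j-1})$ to $(j,p_j-1)$. Its weight is
$$w_0(p)=x_{k,n}\prod_{j=1}^k\frac{x_{j,p_{j-1}}}{x_{j,p_j-1}}.$$
Put $\delta_0^{j,m}(p)=-\mathbf 1(p_j>m)$.

### The crystal $B^{k,\infty}$

Its elements are the integer arrays $b=(b_{j,i})$, with $1\le j\le k$ and $j\le i\le j+r$, whose row sums vanish. Entries outside this range are $0$. Let $\mathbf e_{j,i}$ denote the unit arrays. For $1\le i\le n$ and $p\in C_i$, put
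$$h_i(p)=\sum_{j\le p}b_{j,i+1}-\sum_{j<p}b_{j,i},\qquad \tau_i(p)=\mathbf e_{p,i}-\mathbf e_{p,i+1},\qquad \mathrm{wt}_i=\sum_j(b_{j,i}-b_{j,i+1}).$$
For $p\in C_0$, put
$$h_0(p)=-b_{k,N}-\sum_j\sum_{p_{j-1}<i<p_j}b_{j,i},\qquad \tau_0(p)=\sum_j(\mathbf e_{j,p_j}-\mathbf e_{j,p_{j-1}}),\qquad \mathrm{wt}_0=b_{k,N}-b_{1,1}.$$
Let $p^-$ and $p^+$ be the least and greatest maximizers of $h_i$ on $C_i$; their existence is checked in §6. The crystal structure is
$$\varepsilon_i=\max h_i,\qquad\varphi_i=\varepsilon_i+\mathrm{wt}_i,\qquad \tilde e_ib=b+\tau_i(p^-),\qquad \tilde f_ib=b-\tau_i(p^+).\tag{3}$$
This is the definition in [MN, §7.1], where $\Gamma_i$ and $\Delta_b$ equal $-h_i$ and $-h_0$ up to terms independent of $p$. (The condition "$c_k\le n+1$" there is a misprint for $c_k=n+1$; compare their Lemma 7.4.)

### Theorem

**(a)** *The map $\Sigma$ is birational. Adjoining*
$$e_0^c=\Sigma^{-1}\circ\bar e_0^c\circ\Sigma,\qquad\gamma_0=\bar\gamma_0\circ\Sigma,\qquad\varepsilon_0=\bar\varepsilon_0\circ\Sigma$$
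*makes $\mathcal V_1$ an $A_n^{(1)}$-geometric crystal with positive structure $v_1$. Explicitly, $\gamma_0=1/(x_{1,1}x_{k,n})$, and (1) also holds for $i=0$.*

**(b)** *Extend $\xi\in\mathbb Z^L$ by zero and put $\Omega(\xi)_{j,i}=\xi_{j,i}-\xi_{j,i-1}$. Then $\Omega$ is an isomorphism from the ultra-discretization of this geometric crystal onto $B^{k,\infty}$.*

**(c)** *For generic $x$, the equation $v_2(y)=\lambda v_1(x)$ has the unique solution $y=\Sigma(x)$, $\lambda=1/x_{k,n}$.*

Parts (a) and (b) are the main theorems of [MN]. Part (c) is their conjecture.

## 3. Row operations form an affine geometric crystal

Represent a point $V$ of $\mathrm{Gr}=\mathrm{Gr}(k,N)$ by an $N\times k$ matrix with rows $\rho_i$, extended by $\rho_{i+N}=(-1)^{k-1}\rho_i$. For a $k$-set $J\subset\mathbb Z$, let $P_J$ be the determinant of the rows in $J$, taken in increasing order. If $\max J-\min J<N$, then reducing $J$ modulo $N$ into $[1,N]$ does not change $P_J$.

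The matrix $G_i(t)=1+tE_i$ adds $t\rho_{i+1}$ to $\rho_i$. So, with indices modulo $N$, it acts on Plücker coordinates by
$$P_J\mapsto\begin{cases}P_J+tP_{(J\setminus\{i\})\cup\{i+1\}}&\text{if } i\in J,\ i+1\notin J,\\ P_J&\text{otherwise.}\end{cases}\tag{4}$$
Put $D_i=P_{[i-k+1,i]}$ and $D_i'=P_{[i-k+1,i-1]\cup\{i+1\}}$, and define on $\mathrm{Gr}$
$$\gamma_i=\frac{D_i^2}{D_{i-1}D_{i+1}},\qquad \varepsilon_i=\frac{D_i'}{D_i},\qquad e_i^c(V)=G_i\Big(\frac{c-1}{\varepsilon_i(V)}\Big)V.\tag{5}$$
Section 5 shows that this notation agrees with §2. The shift $S$ carries the maps with index $i$ to those with index $i-1$.

**Lemma 1.** *Formulas (5) define an $A_n^{(1)}$-geometric crystal.*

*Proof.* By (4), $e_i^c$ multiplies $D_i$ by $c$, and fixes $D_i'$ and every other $D_j$. This gives (G1). It also gives $e_i^ae_i^b=e_i^{ab}$, because $(b-1)+b(a-1)=ab-1$. Clearly $e_i^1=\mathrm{id}$.

By (4) again, $G_i(t)$ fixes $D_j'$ unless $i\equiv j\pm1$. For nonadjacent $i,j$, the matrices $G_i$ and $G_j$ commute. This gives (G2).

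For (G3) we may take $j=i+1$. Put $\alpha=\varepsilon_i$, $\beta=\varepsilon_j$ and
$$\mu=\frac{P_{[i-k+1,i-1]\cup\{i+2\}}}{D_i},\qquad \nu=\frac{P_{[i-k+2,i-1]\cup\{i+1,i+2\}}}{D_j},$$
with $\nu=0$ if $k=1$. Then $\alpha\beta=\mu+\nu$. This is immediate for $k=1$, and otherwise it is the Plücker relation for $i-k+1<i<i+1<i+2$.

Both row operations fix the numerators of $\mu$ and $\nu$. Moreover $G_i(t)$ sends $\beta$ to $\beta+t\nu$, and $G_j(t)$ sends $\alpha$ to $\alpha+t\mu$. Hence
$$e_i^c:(\alpha,\beta,\mu,\nu)\mapsto\Big(\frac\alpha c,\frac{\mu+c\nu}{\alpha},\frac\mu c,\nu\Big),\qquad
e_j^c:(\alpha,\beta,\mu,\nu)\mapsto\Big(\frac{c\mu+\nu}{\beta},\frac\beta c,\mu,\frac\nu c\Big).$$
With $A=a\mu+\nu$ and $B=\mu+b\nu$, the two sides of (G3) therefore multiply $V$ by
$$G_i\Big(\frac{(a-1)B}{\alpha A}\Big)\,G_j\Big(\frac{(ab-1)\alpha}{B}\Big)\,G_i\Big(\frac{b-1}{\alpha}\Big)$$
and
$$G_j\Big(\frac{(b-1)A}{\beta B}\Big)\,G_i\Big(\frac{(ab-1)\beta}{A}\Big)\,G_j\Big(\frac{a-1}{\beta}\Big).$$
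Since $N\ge3$, we have $E_i^2=E_j^2=E_jE_i=0$. By the identity
$$(b-1)A+(a-1)B=(ab-1)\alpha\beta,$$
both products equal
$$1+(ab-1)\Big(\frac\beta AE_i+\frac\alpha BE_j+\frac{a-1}{A}E_iE_j\Big).\qquad\square$$

## 4. A rigid family and one extra path

For $0\le j\le k$ and $j\le m\le j+r$, put
$$J_{j,m}=[m-j+1,m]\cup[r+j+1,N].$$
If $(j,m)\in L$, let $R_{j,m}$ be the rectangle of points of $L$ weakly north and weakly east of $(j,m)$. Otherwise let $R_{j,m}=\varnothing$. In that case $J_{j,m}$ equals $J_0:=[r+1,N]$, and $Q_{j,m}=1$.

**Lemma 2.** *The Plücker coordinates of $v_1(x)$ satisfy*
$$P_{J_{j,m}}=Q_{j,m}.\tag{6}$$
*If $j<k$ and $1\le a\le m-j$, then*
$$P_{(J_{j,m}\setminus\{N\})\cup\{a\}}=Q_{j,m}\sum_\pi\mathrm{weight}(\pi),\tag{7}$$
*where $\pi$ runs over the paths from source $a$ to exit $k$ that avoid $R_{j,m}$.*

*Proof.* **Minors count path families.** Let $M_j$ consist of the first $k$ columns of $Z_j\cdots Z_k$, for $1\le j\le k+1$, and let $\rho_{j,m}$ be its $m$-th row. Thus $M_1$ represents $v_1(x)$, and $\rho_m=\rho_{1,m}$.

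In passing from $M_{j+1}$ to $M_j$, the factor $Y_m(x_{j,m})$ gives row $m$ its final value $\rho_{j,m}$. It turns row $m+1$ into $(\rho_{j,m}+\rho_{j+1,m+1})/x_{j,m}$, and that row is afterwards only multiplied by $x_{j,m+1}$. Hence
$$\rho_{j,m}=\frac{x_{j,m}}{x_{j,m+1}}\,\rho_{j,m+1}-\rho_{j+1,m+1}\qquad\text{for }(j,m)\in L,\tag{8}$$
where the last term vanishes for $j=k$.

The matrix $Z_s$ involves only the coordinates $s,\dots,s+r$. So $\rho_{j,j+r}=\rho_{j+r}$. For the same reason, column $j$ of $M_1$ is $Z_1\cdots Z_ju_j$, whose last nonzero entry is a $1$ in row $j+r$. Thus $P_{J_0}=1$. Iterating (8) gives
$$\rho_a=\sum_{t=1}^k(-1)^{t-1}H_{a,t}\,\rho_{r+t}\qquad(1\le a\le r),$$
where $H_{a,t}$ is the total weight of the paths from source $a$ to exit $t$.

To a $k$-set $J\subset[1,N]$, attach the sources $I=J\cap[1,r]$ and the exits $T=\{t\in[1,k]:r+t\notin J\}$. These sets have the same size $d$. Laplace expansion in the basis $\rho_{r+1},\dots,\rho_N$ gives
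$$P_J=(-1)^{\binom d2}\det H_{I,T}.$$
By planarity, disjoint paths join $I$ to $T$ in reverse order, and that permutation has sign $(-1)^{\binom d2}$. By Lindström's lemma, $P_J$ is the total weight of the disjoint families from $I$ to $T$.

**The rigid family.** Take $J=J_{j,m}$, and consider the points $(s,m)\in L$ with $s\le j$. The sources of $J$ are the tops of their columns, and the exits of $J$ are the ends of their rows.

Every edge raises the second coordinate by one, so each path of a family passes through one of these points. By counting, all the points are used. The path through $(j,m)$ must come from the leftmost source and go to the lowest exit. It is therefore the *hook* that goes straight south to $(j,m)$ and then straight east. Remove it and repeat: every path is a hook. The hook through $(s,m)$ has weight $x_{s,m}$, which proves (6).

**The extra path.** Replacing $N$ by $a$ adds a new leftmost source $a$ and a new lowest exit $k$. These must be joined to each other, so the remaining paths are the same hooks. The outermost hook, if there is one, forms the west and south sides of $R_{j,m}$. So the new path misses the hooks exactly when it avoids $R_{j,m}$. This proves (7). $\square$

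The figure shows the case $k=3$, $r=4$, $(j,m)=(2,4)$, $a=1$. The hooks are marked `*` and the extra path `o`.

```
source  1    2    3    4
        o -> o    *    * -> exit 1
             |    |
        .    o    * -> * -> exit 2
             |
        .    o -> o -> o -> exit 3
```

## 5. Proof of (a) and (c)

By (6), the ratios $Q_{j,m}=P_{J_{j,m}}/P_{J_0}$ recover $x$ from $[v_1(x)]\in\mathrm{Gr}$. Since $\mathrm{Gr}$ is irreducible of dimension $kr=|L|$, the map $x\mapsto[v_1(x)]$ is injective and birational. The same then holds for $y\mapsto[v_2(y)]$. We compute the crystal (5) in these charts.

For $1\le i\le n$, the interval $[i-k+1,i]$ reduces modulo $N$ to $J_{j,i}$, where $j=\min(i,k)=\max C_i$. So $D_i=Q_{k,i}$, while $D_0=P_{J_0}=1$. This gives the stated formulas for all the $\gamma_i$, including $\gamma_0$.

**The operators with $i\neq0$.** For $j\in C_i$, let $Q'_j$ be the minor indexed by $J_{j,i}$ with $i$ replaced by $i+1$. We claim that
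$$Q_j'/Q_{j,i}=\sum_{p\in C_i,\ p\le j}w_i(p).\tag{9}$$
If $j=\min C_i$, then $j=1$ or $i=j+r-1$. The index set of $Q'_j$ is then $J_{1,i+1}$ or $J_{j-1,i-1}$ respectively, and (9) follows from (6).

For larger $j$, apply the Plücker relation with $K=[i-j+2,i-1]\cup[r+j+1,N]$ and the indices $i-j+1<i<i+1<r+j$. It reads
$$Q'_j\,Q_{j-1,i}=Q_{j,i}\,Q'_{j-1}+Q_{j-1,i-1}\,Q_{j,i+1}.$$
Dividing by $Q_{j-1,i}Q_{j,i}$ proves (9) by induction.

Taking $j=\max C_i$ in (9) gives $\varepsilon_i=\sum_p w_i(p)$. By (4), $e_i^c$ adds $(c-1)Q'_j/\varepsilon_i$ to $Q_{j,i}$, and fixes $P_{J_0}$ and all $Q_{j,m}$ with $m\ne i$. This is (1).

**The operator with $i=0$.** Formula (7) with $j=0$ and $a=m=1$ gives $\varepsilon_0=D_0'=\sum_p w_0(p)$.

Let $(j,m)\in L$. A path $p\in C_0$ avoids $R_{j,m}$ exactly when $p_j\le m$. So by (4) and (7), $G_0(t)$ multiplies $P_{J_{j,m}}$ by
$$1+t\sum_{p:\ p_j\le m}w_0(p).$$
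This also holds when $j=k$ or $m=j$, since then the minor is unchanged and the sum is empty. Put $t=(c-1)/\varepsilon_0$ and divide by the new value $c$ of $P_{J_0}$. The result is (1) for $i=0$.

**The change of chart.** For generic $x$, there is a unique pair $(y,\lambda)$ with $v_2(y)=\lambda v_1(x)$. Since $v_2(y)=Sv_1(y^+)$, we have
$$P_J(v_1(y^+))=\lambda\,P_{J-1}(v_1(x)),$$
where $J-1$ is $J$ with every element lowered by one. Taking $J=J_0$ gives $1=\lambda Q_{k,n}=\lambda x_{k,n}$. Taking $J=J_{j,m+1}$ with $(j,m+1)\in L$ gives the first equality in
$$\prod_{s\le j}y_{s,m}=\frac{P_{[m-j+1,m]\cup[r+j,n]}(v_1(x))}{x_{k,n}}=Q_{j-1,m}\,X_{j,m}.\tag{10}$$
For $m=j-1$, the second equality is (6), because the index set reduces to $J_{j-1,j-1}$. For $m\ge j$, it is (7) for $J_{j-1,m}$ and $a=m-j+1$. Indeed, the extra path must go straight south to $(j,m)$, is then unconstrained, and ends with an edge of weight $x_{k,n}$.

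If $(j-1,m+1)\in L$, dividing (10) by its instance for $j-1$ gives (2). Otherwise $j=1$ or $(j-1,m)$ lies in the last column. Then $X_{j-1,m}=1$, and (10) is already (2). Thus $y=\Sigma(x)$. This proves (c) and shows that $\Sigma$ is birational.

**Conclusion.** In the first chart, the maps (5) with $1\le i\le n$ are the given $e_i,\gamma_i,\varepsilon_i$. Applying $S$ shows that in the second chart, the maps (5) with $0\le i<n$ are $\bar e_i,\bar\gamma_i,\bar\varepsilon_i$. Since $\Sigma$ is the change of chart, the structure in (a) is exactly (5), read in the first chart. It is a geometric crystal by Lemma 1. It is positive because the $\gamma_i$ are monomials and (1) is subtraction-free. $\square$

## 6. Proof of (b)

The map $\Omega$ is a bijection, with inverse $\xi_{j,m}=\sum_{i\le m}b_{j,i}$. Under ultra-discretization, $Q_{j,m}$ becomes
$$q_{j,m}=\sum_{s\le j}\ \sum_{i\le m}b_{s,i},$$
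and the $q_{j,m}$ with $(j,m)\in L$ determine $b$. Substituting into the monomials of §2 shows that $\gamma_i$ becomes $\mathrm{wt}_i$ and $w_i(p)$ becomes $h_i(p)$. So $\varepsilon_i$ becomes $\max h_i$, as required by (3).

The maximizers $p^\pm$ clearly exist for $i\neq0$. For $i=0$, the function
$$h_0(p)=\xi_{k,n}+\sum_j(\xi_{j,p_{j-1}}-\xi_{j,p_j-1})$$
is a sum of functions of single coordinates of $p$. Hence $h_0(\min(p,p'))+h_0(\max(p,p'))=h_0(p)+h_0(p')$. Its maximizers are therefore closed under componentwise minimum and maximum, so $p^\pm$ exist.

It remains to compare the operators. Fix any $i\in[0,n]$ and $(j,m)\in L$, and write $h=h_i$ and $\delta=\delta_i^{j,m}$. Adding $\tau_i(p)$ to $b$ changes $q_{j,m}$ by $\delta(p)$. This is immediate for $i\neq0$, and for $i=0$ it is the telescoping sum
$$\sum_{s=1}^j\big(\mathbf 1(p_s\le m)-\mathbf 1(p_{s-1}\le m)\big)=-\mathbf 1(p_j>m).$$
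Thus the operators $\tilde e_i$ and $\tilde f_i$ of (3) change $q_{j,m}$ by $\delta(p^-)$ and $-\delta(p^+)$ respectively.

On the other hand, the ultra-discretization of (1) at parameter $\pm1$ changes $q_{j,m}$ by
$$\max_p\big(h(p)\pm\delta(p)\big)-\max_p h(p).\tag{11}$$
The function $h$ is integer-valued, and any two values of $\delta$ differ by at most $1$. So the first maximum is attained at a maximizer of $h$. Since $\delta$ is weakly decreasing in $p$, expression (11) equals $\delta(p^-)$ for the sign $+$ and $-\delta(p^+)$ for the sign $-$.

The operators agree on every $q_{j,m}$, so $\Omega$ is an isomorphism of crystals. $\square$

**Remark.** The auxiliary statement in [MN] that $\Sigma^{-1}$ is positive also follows. The positive map $x\mapsto\Sigma(x)^+$ is $S^{-1}$ read in the first chart. Since $S^N=\pm1$, its inverse is its $n$-th power, which is again positive.
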